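# Dark Matter Decay to Neutrinos up to the Planck Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superheavy dark matter that decays to neutrinos also emits hard charged leptons, because electroweak radiation randomizes weak isospin. We show that muons produced in this way radiate most of their energy in the Galactic magnetic field before they decay. For dark matter masses above $\sim10^{17}$ GeV, this radiation reaches the energy range of the Pierre Auger photon searches. The photons from one lepton arrive together along a line, so we count only those that land alone in the array. Together with the synchrotron emission of electrons, this gives closed-form 95% C.L. lifetime limits of $6\times10^{29}$ s at $3\times10^{14}$ GeV, $1\times10^{29}$ s at $3\times10^{17}$ GeV, and $5\times10^{27}$ s at the Planck mass. They weaken by a factor of two to three if only the Galactic disk is magnetized. Up to $10^{15}$ GeV they add to the best existing limits, which count prompt photons only. At higher masses they are, to our knowledge, the first gamma-ray limits on this channel.

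## I. Introduction

Most of the matter in the Universe is dark [1], and its mass scale is unknown. Nonthermal production allows dark matter (DM) particles far heavier than any collider can reach [2]. Such particles must be sought through their decay products, and the most elusive final state is a neutrino pair, $\chi\to\bar\nu\nu$.

Argüelles *et al.* [3] compiled limits on this channel from MeV to ZeV masses. At the heavy end, their strongest constraints come from photons emitted in the electroweak shower. Das, Murase and Fujii [4] and Chianese *et al.* [5] carried these prompt-photon limits to $m_\chi=10^{15}$ GeV. The method cannot be continued indefinitely. The available fragmentation functions [6] stop at an energy fraction of $10^{-6}$, which corresponds to a 40 EeV photon at $m_\chi=8\times10^{16}$ GeV. Above $10^{15}$ GeV, the only results we know of for this channel come from neutrino telescopes. These are the limits of Ref. [7], quoted as $\mathcal O(10^{26}$–$10^{28})$ s up to the unification scale, and the projections of Ref. [8].

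Galactic synchrotron emission by electrons from superheavy DM was proposed by Blasi [9]. Munbodh and Profumo [10] turned it into limits on the $b\bar b$, $W^+W^-$, $\tau^+\tau^-$ and $e^+e^-$ channels, and Deligny [11] applied it to decays of heavy neutral leptons. These works use spectra in which muons have already decayed.

Here, we bound the synchrotron signal of $\chi\to\bar\nu\nu$ analytically and include two further effects. First, muons above $\sim10^{16}$ GeV cool before they decay. This is familiar inside gamma-ray bursts [12], but we have not seen it applied to DM. Second, the photons from one lepton form a line of simultaneous showers. Such footprints have been discussed for the geomagnetic field [13] and for cosmic-ray ensembles [14], and we find that they must be accounted for in setting a limit.

We derive the signal in Section II, give the limits in Section III, and discuss extensions in Section IV. All numbers are hand evaluations of the formulas given. No simulation is used.

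## II. Photons from dark matter decays to neutrinos

We follow Ref. [3] in assuming decay to active neutrinos with equal branching ratios to the three flavors. If a decay at distance $s$ yields $Y(s)$ countable photons, the sky-averaged intensity is

$$
\Phi=\frac{1}{4\pi m_\chi\tau_\chi}\int\frac{d\Omega}{4\pi}\int ds\,\rho_\chi\,Y(s). \tag{1}
$$

The leptons are deflected by tiny angles, so they and their photons share a line of sight. Absorption on Galactic scales is at most a few percent at our energies and is neglected. We also adopt the halo of Ref. [3],

$$
\rho_\chi(r)=\rho_s\,(r/r_s)^{-1.2}(1+r/r_s)^{-1.8}, \tag{2}
$$

with $r_s=20$ kpc and $\rho_\chi(R_0)=0.4\ {\rm GeV\,cm^{-3}}$ at $R_0=8.127$ kpc. This gives $\rho_s=0.251\ {\rm GeV\,cm^{-3}}$.

The data are the two Auger searches in Table I. Neither found a candidate above the listed threshold $\epsilon_1$. We count photons between $\epsilon_1$ and $7.9\,\epsilon_1$. The two windows are then disjoint, and each lies within the energy range simulated for its analysis.

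**Table I. Photon searches used in this work.** Limits are at 95% C.L. The last column is $A=1\,{\rm kpc}/(4\pi\epsilon_1\Phi_{\rm lim})$, in s per ${\rm GeV\,cm^{-3}\,kpc}$.

| Search | Zenith | $\epsilon_1$ (GeV) | $\Phi_{\rm lim}$ (km$^{-2}$ sr$^{-1}$ yr$^{-1}$) | $A$ |
|---|---|---|---|---|
| Surface detector (SD) [15] | 30°–60° | $4\times10^{10}$ | $1.72\times10^{-4}$ | $1.126\times10^{31}$ |
| Hybrid [16] | 0°–60° | $3\times10^{9}$ | $3.5\times10^{-3}$ | $7.38\times10^{30}$ |

We convert these data into lifetime limits as follows.

1. **Combination of searches.** With no candidates, each limit corresponds to about three expected events, so the total expectation is $3\sum_i\Phi_i/\Phi_{{\rm lim},i}$. A lifetime is excluded at 95% C.L. when this exceeds three. Every contribution scales as $1/\tau_\chi$, so the limits from different windows and emission processes add.

2. **Detector response.** As in earlier recasts [3,10], we compare integral fluxes directly with $\Phi_{\rm lim}$. This treats the efficiency as constant within a window. We also use the sky average, whereas Ref. [5] weights by direction. Since $\Phi_{\rm lim}$ already contains the total exposure, only the shape of the acceptance matters. Its dipole favors the southern sky, which contains the Galactic Center, and its quadrupole vanishes at Auger's latitude.

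3. **Magnetic field.** We use two zones. In each, the effective transverse field $B$ is a constant known only to lie in a range, and we take the least favorable value.
   - The *disk* is $|z|\le4$ kpc and $2\le s\le12$ kpc, with $B=1$–$4\ \mu$G. This is representative of Galactic field models [17].
   - The *halo* is $|z|>4$ kpc and $s\le40$ kpc, with $B=0.3$–$1\ \mu$G. This is suggested by observations and simulations of similar galaxies [18], but it is not measured for the Milky Way. We therefore also give results without it.

4. **Column densities.** At fixed $s$, we have $r^2=R_0^2+s^2-2R_0s\cos b\cos l$, and $\rho_\chi$ is convex in $r^2$. Its average over longitude therefore increases toward the Galactic plane. It follows that the mean density in the disk band is at least the full-sphere mean,

$$
\bar\rho(s)=\frac{\rho_sr_s^2}{1.6\,R_0s}\left[\left(\frac{r}{r+r_s}\right)^{0.8}\right]_{r=|R_0-s|}^{r=R_0+s}, \tag{3}
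$$

and that the mean density in the polar caps is at least the value at the pole. With distances in kpc, the two zones contribute at least

$$
C_{\rm disk}=\int_2^{12}\!ds\,\min(1,4/s)\,\bar\rho(s)\simeq2.55,\qquad
C_{\rm halo}=\int_4^{40}\!ds\,(1-4/s)\,\rho_\chi\!\left(\sqrt{R_0^2+s^2}\right)\simeq1.8, \tag{4}
$$

in ${\rm GeV\,cm^{-3}\,kpc}$. The harmonic-mean distances under these weights are $\bar s=4.6$ kpc and $12$ kpc.

### A. Charged leptons from electroweak corrections

We follow only the two fermion lines that start as the primary neutrinos. Each keeps its flavor, but every $W^\pm$ emission flips its isospin [19]. The mean number of flips is $\alpha_2L^2/2\pi$, with $L=\ln(m_\chi/2M_W)$. The probability that the line ends as a charged lepton is therefore

$$
P_{\rm ch}=\tfrac12\left(1-e^{-\alpha_2L^2/\pi}\right). \tag{5}
$$

This is within 1% of $1/2$ for $m_\chi\ge3\times10^{13}$ GeV. Each decay thus produces on average $2\times\frac13\times\frac12=\frac13$ of a leading charged lepton of each flavor.

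Let $x=E/E_0$ be the energy fraction of this lepton, with $E_0=m_\chi/2$. At leading logarithmic order, $x$ obeys the nonsinglet DGLAP equation with kernel $(1+\xi^2)/(1-\xi)$. Equivalently, $t=-\ln x$ is a sum of Poisson-distributed jumps with density

$$
\nu(t)=\eta\,\frac{1+e^{-2t}}{e^t-1},\qquad
\eta=\int_{M_Z}^{E_0}\frac{d\mu}{\mu}\,\frac{\frac34\alpha_2+\frac14\alpha_Y}{\pi}+\frac{\alpha}{\pi}\ln\frac{M_Z}{m_\ell}. \tag{6}
$$

One-loop running gives $\alpha_2^{-1}=29.6+0.504\ln(\mu/M_Z)$ and $\alpha_Y^{-1}=98.4-1.088\ln(\mu/M_Z)$. At the Planck mass, the SU(2), U(1) and QED terms are 0.240, 0.041 and at most 0.03. Hence $2\eta<0.63$ at every mass we consider.

We need a lower bound on the probability $Q(x)$ that the fraction exceeds $x$. The distribution with tail $(1-x^{0.8})^{b}$ is a power of a beta variable, and it is also a sum of jumps in $t$. For $b=0.63$ its jump density satisfies

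$$
\frac{e^{-0.8t}\,(1-e^{-0.8bt})}{t\,(1-e^{-0.8t})}\;\ge\;\frac{b\,e^{-0.8t}}{t}\;\ge\;\nu(t). \tag{7}
$$

The first step uses the concavity of $1-e^{-t}$. The second uses $(1+e^{-2t})\,t\,e^{0.8t}\le2(e^t-1)$. The comparison distribution has more jumps of every size, so it is softer, and

$$
Q(x)\ge(1-x^{0.8})^{0.63}\ge0.99\,(1-x). \tag{8}
$$

The last inequality is tightest near $x=0.04$. No small-$x$ fragmentation function enters.

Leading muons and taus also decay to electrons. For an unpolarized parent, the electron's energy fraction has density $g(\xi)=\frac53-3\xi^2+\frac43\xi^3$. Left-handed parents give a harder spectrum. Keeping only $\xi>0.135$, and setting aside the common factor 0.99,

$$
Q_{\rm dec}(x)\ge\int_{0.135}^1 d\xi\,g(\xi)\,(1-x/\xi)=0.777-2.308\,x\ge0.77\,(1-3x). \tag{9}
$$

A decay electron therefore counts as 0.77 of a leading electron from DM of mass $m_\chi/3$. Including ${\rm BR}(\tau\to e\bar\nu\nu)=0.178$ raises this weight to 0.9.

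### B. Gamma rays from synchrotron cooling

In this subsection, energies are in GeV and $B$ is in $\mu$G. The critical photon energy and cooling length of a lepton are [20]

$$
\epsilon_c=6.65\times10^{-17}\,BE^2\left(\frac{m_e}{m_\ell}\right)^3,\qquad
\lambda=\frac{2.56\times10^{9}\ {\rm pc}}{B^2E}\left(\frac{m_\ell}{m_e}\right)^4. \tag{10}
$$

We define $E_*$ by $\epsilon_c(E_*)=\epsilon_1$ and list it in Table II. Because $E_*\propto m_\ell^{3/2}$, muons probe masses 3000 times larger than electrons do.

**Table II. Values of $E_*\sqrt{B}$, in GeV.**

| Lepton | SD | Hybrid |
|---|---|---|
| $e$ | $2.45\times10^{13}$ | $6.72\times10^{12}$ |
| $\mu$ | $7.29\times10^{16}$ | $2.00\times10^{16}$ |

The muon decay length is $2.02\times10^{-13}E$ pc. It exceeds $\lambda$ above $E_B=4.8\times10^{15}/B$. Integrating the decay rate along the cooling track shows that a muon survives down to energy $E$ with probability at least

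$$
S(E)=\exp\left(-E_B^2/2E^2\right). \tag{11}
$$

In all our cases $E_*>2E_B$, so most muons radiate through the window before they decay.

While losing energy $dE$, a lepton emits $(dE/\epsilon_c)\,\tilde F(v)\,dv/v$ photons with $v=\epsilon/\epsilon_c$, where

$$
\tilde F(v)=\frac{9\sqrt3}{8\pi}\,v\int_v^\infty K_{5/3}(v')\,dv'\;\ge\;1.09\,v^{1/3}e^{-v}. \tag{12}
$$

The inequality follows from the tabulated function and is tightest near $v=1.5$. With $u=E/E_*$, the number of photons in the window is then at least $w(u)\,dE/\epsilon_1$, where

$$
w(u)=\frac{1.09}{u^2}\left[\Gamma\!\left(\tfrac13,\frac1{u^2}\right)-\Gamma\!\left(\tfrac13,\frac{7.9}{u^2}\right)\right]. \tag{13}
$$

The Appendix shows that the running integral $\int_0^u w$ is never below that of

$$
w_0(u)=0.70\,e^{-0.6u}\,\Theta(u-0.85). \tag{14}
$$

By integration by parts, replacing $w$ with $w_0$ gives a lower bound against any nonnegative decreasing weight.

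### C. Simultaneous showers

A lepton with Lorentz factor $\gamma$ emits $5\alpha\gamma/2\sqrt3$ photons per radian of deflection, beamed along its velocity. At distance $s$ they arrive in a common front, spread along a line with density

$$
n=\frac{5\alpha\gamma}{2\sqrt3\,s}. \tag{15}
$$

For a $10^{17}$ GeV muon at 8 kpc, this is one photon every 25 km, which is less than the width of the Auger array. The published efficiencies apply to single showers. We therefore discard a photon whenever another photon from the same lepton, of any energy, lands in the array.

The emission is Poissonian, so a photon is alone with probability $e^{-n\ell}$. Here $\ell$ is the length of the line inside the array, projected on the shower plane. For a core at $\mathbf x$, averaging over the orientation of the line gives

$$
\langle\ell\rangle=\frac1\pi\int_{\rm array}\frac{d^2x'}{|\mathbf x-\mathbf x'|}\le2\sqrt{\frac{\mathcal A\cos\theta}{\pi}}, \tag{16}
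$$

since a disk centered on $\mathbf x$ maximizes the integral at fixed area. For $\mathcal A=3000\ {\rm km^2}$, the zenith average is below 55 km in both searches. By convexity, the mean probability of being alone is at least $e^{-E/E_d}$, with

$$
E_d=\frac{s}{\rm kpc}\times\begin{cases}2.72\times10^{13}\ {\rm GeV}&(e),\\ 5.63\times10^{15}\ {\rm GeV}&(\mu).\end{cases} \tag{17}
$$

We neglect overlap with the footprints of other shower particles. It would require alignment to within $\ell/s\sim10^{-16}$ rad.

### D. Yield per lepton

A lepton cools through energy $E$ if it is born above $E$. Its number of isolated photons in the window is therefore at least $y/\epsilon_1$, where

$$
y=0.98\int_0^{E_0}dE\;w_0(E/E_*)\,(1-E/E_0)\,e^{-E/E_d}. \tag{18}
$$

The factor 0.98 collects the 1% corrections in Eqs. (5) and (8). Define $U=E_0/E_*$, $a=E_*/E_d$, $\beta=0.6+a$ and $\zeta=\beta(U-0.85)$. Then

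$$
y=0.41\,E_*\,e^{-0.85a}\,\frac{\zeta-1+e^{-\zeta}}{\beta^2U} \tag{19}
$$

for $U>0.85$, and $y=0$ otherwise.

Three properties of Eq. (18) simplify the evaluation:

- It is convex in $1/s$. Evaluating it at $\bar s$ thus bounds its average over a zone from below.
- Its integrand is log-concave in $(\ln E,\ln E_*)$, so $y$ is log-concave in $\ln B$ [21]. Its minimum over a range of fields is at one end.
- It is nondecreasing in $m_\chi$.

**Electrons** cool within 0.01 pc. Their emission in the window is classical, since $\epsilon_c/E\lesssim0.03$ for $u\le10$. For $m_\chi>10^{15}$ GeV we freeze the yield at its $10^{15}$ GeV value. This also allows for the cooling of parent muons before they decay. We stop at $m_\chi=10^{16}$ GeV, beyond which magnetic pair cascades develop [22]. The few pairs made below that mass only add signal, because $a\le0.2$ for electrons.

**Muons** require the additional factor in Eq. (11). The worst case is the hybrid window at $0.3\ \mu$G, where $S=e^{-0.1/u^2}$ and the yield remains above 0.93 of Eq. (19). In that case the cooling length is $1.4\,{\rm kpc}/u$, compared with $\bar s=12$ kpc. In the disk it is at most $0.24\,{\rm kpc}/u$. We multiply all muon yields by 0.8, which covers decay and leaves a 14% allowance for this displacement.

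## III. Results

Inserting the yields in Eq. (1) gives $\tau_\chi>\tau_{\rm syn}$, with

$$
\tau_{\rm syn}=\frac1{3m_\chi}\times\begin{cases}T_e(m_\chi)+0.9\,T_e(m_\chi/3)&\text{(electrons)},\\[2pt] 0.8\,T_\mu(m_\chi)&\text{(muons)},\end{cases}
\qquad T_\ell=\sum_{\rm searches}\ \sum_{\rm zones}A\,C\,y. \tag{20}
$$

The limits are listed in Table III, and every term in the sums appears in Table IV. Between entries of the same lepton, $m_\chi\tau_{\rm syn}$ may be held at its value for the lower mass.

**Table III. 95% C.L. lower limits on the lifetime for $\chi\to\bar\nu\nu$ from synchrotron photons alone.**

| $m_\chi$ (GeV) | Lepton | Disk only (s) | Disk and halo (s) |
|---|---|---|---|
| $3\times10^{13}$ | $e$ | $1.7\times10^{29}$ | $2.1\times10^{29}$ |
| $10^{14}$ | $e$ | $3.7\times10^{29}$ | $5.4\times10^{29}$ |
| $3\times10^{14}$ | $e$ | $3.1\times10^{29}$ | $6.1\times10^{29}$ |
| $10^{15}$ | $e$ | $1.3\times10^{29}$ | $3.0\times10^{29}$ |
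| $10^{16}$ | $e$ | $1.3\times10^{28}$ | $3.0\times10^{28}$ |
| $5\times10^{16}$ | $\mu$ | $2.3\times10^{28}$ | $2.3\times10^{28}$ |
| $10^{17}$ | $\mu$ | $6.2\times10^{28}$ | $8.9\times10^{28}$ |
| $3\times10^{17}$ | $\mu$ | $5.0\times10^{28}$ | $1.1\times10^{29}$ |
| $10^{18}$ | $\mu$ | $1.9\times10^{28}$ | $5.7\times10^{28}$ |
| $1.2\times10^{19}$ | $\mu$ | $1.7\times10^{27}$ | $5.5\times10^{27}$ |

From $3\times10^{13}$ to $10^{15}$ GeV, the best existing limits [4,5] count prompt photons in Auger data. Synchrotron photons are a separate contribution to the same counts. With a common halo model and acceptance, the limit therefore becomes

$$
\tau_\chi>\tau_{\rm prompt}+\tau_{\rm syn}. \tag{21}
$$

This is strictly stronger at every mass in the range. The increment is $(2$–$6)\times10^{29}$ s with both zones, while prompt limits at such masses are of order $10^{29}$–$10^{30}$ s. We have not recomputed $\tau_{\rm prompt}$, so we do not quote a precise ratio.

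Above $10^{15}$ GeV, every entry up to $10^{18}$ GeV exceeds even the upper end of the range quoted from neutrino telescopes [7], with the disk alone. Muon radiation is what maintains the limit above $10^{17}$ GeV. At $10^{18}$ GeV, a leading muon yields more than 200 times as many countable photons as a fully cooled leading electron.

The isolation requirement matters. Setting $a=0$ would raise the electron limits by about 20%, and it would overstate the limit at the Planck mass by a factor of eight.

The main uncertainty is the magnetic field. At high $U$ the electron yield falls no faster than $B^{-1/2}$, so doubling the largest allowed fields costs at most 30%. Fields weaker than our ranges shift the onset of each channel to higher mass as $B^{-1/2}$. They also increase the fraction of photons lost to simultaneous showers.

The result has three limitations:

- It does not improve existing limits below $3\times10^{13}$ GeV.
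- It does not cover $10^{16}<m_\chi<5\times10^{16}$ GeV, where electrons cascade and muons have not yet reached the window.
- At the Planck mass it is only modestly above the $\sim10^{27}$ s that extragalactic cascade limits [3,23] would give if extended there.

## IV. Future Prospects & Conclusions

Synchrotron radiation from the leading charged leptons strengthens the limits on $\chi\to\bar\nu\nu$ above $3\times10^{13}$ GeV and extends them to the Planck mass. The derivation needs only the hard part of the electroweak shower. We have left out prompt photons, hadrons, and leptons from gauge-boson decays. A numerical treatment of these would add signal and should close the gap above $10^{16}$ GeV. Muon cooling should also be included for other decay channels at these masses.

At the highest masses, most of the signal lies in the events we discarded. These consist of two or more parallel, simultaneous photon showers with cores up to tens of kilometers apart. A dedicated search for them could be carried out with data that Auger and the Telescope Array have already recorded.

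## Appendix: Supplementary Tables

**Kernel.** Equations (13) and (14) take the following values.

| $u$ | 0.6 | 0.8 | 1 | 1.25 | 1.5 | 2 | 3 | 4 | 6 |
|---|---|---|---|---|---|---|---|---|---|
| $w$ | 0.080 | 0.203 | 0.279 | 0.307 | 0.292 | 0.226 | 0.117 | 0.064 | 0.025 |
| $w_0$ | 0 | 0 | 0.384 | 0.331 | 0.285 | 0.211 | 0.116 | 0.0635 | 0.019 |

The function $w_0$ exceeds $w$ only for $0.85<u\lesssim1.45$. The running integral of $w$ is

$$
\int_0^u w\,du'=1.09\left[H(u^{-2})-\frac{H(7.9\,u^{-2})}{\sqrt{7.9}}\right],\qquad H(v)=\Gamma(\tfrac56,v)-\sqrt v\,\Gamma(\tfrac13,v).
$$

At $u=1$, 1.25 and 1.5 it equals 0.084, 0.159 and 0.234. The corresponding values for $w_0$ are 0.060, 0.150 and 0.226, so the ordering holds across this interval.

**Densities.** In ${\rm GeV\,cm^{-3}}$, Eq. (3) gives 0.408, 0.424, 0.456, 0.394 and 0.262 at $s=3$, 5, 7, 9 and 11 kpc. The polar density is 0.302, 0.244, 0.195 and 0.155 at $s=5$, 7, 9 and 11 kpc. It is 0.111, 0.074, 0.051, 0.037, 0.027, 0.021 and 0.016 at $s=14,18,\dots,38$ kpc.

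**Table IV. Yields $y$, minimized over the field range, and the sums $T_\ell$.** For electrons, $y$ is in $10^{12}$ GeV and $T$ in $10^{43}$ GeV s. For muons, the units are $10^{15}$ GeV and $10^{46}$ GeV s. For $T_e(m_\chi/3)$ we use the preceding row, or zero for the first row.

| $\ell$ | $m_\chi$ (GeV) | Disk, SD | Disk, hybrid | Halo, SD | Halo, hybrid | $T$, disk | $T$, total |
|---|---|---|---|---|---|---|---|
| $e$ | $3\times10^{13}$ | 0 | 0.85 | 0 | 0.26 | 1.60 | 1.95 |
| $e$ | $10^{14}$ | 2.20 | 1.80 | 0.49 | 2.94 | 9.70 | 14.6 |
| $e$ | $3\times10^{14}$ | 5.39 | 2.03 | 8.74 | 3.88 | 19.3 | 42.2 |
| $e$ | $10^{15}$ | 6.25 | 2.11 | 12.4 | 4.22 | 21.9 | 52.6 |
| $\mu$ | $5\times10^{16}$ | 0 | 0.23 | 0 | 0 | 0.43 | 0.43 |
| $\mu$ | $10^{17}$ | 0 | 1.24 | 0 | 0.77 | 2.33 | 3.35 |
| $\mu$ | $3\times10^{17}$ | 0.36 | 2.45 | 0.28 | 4.85 | 5.64 | 12.6 |
| $\mu$ | $10^{18}$ | 0.67 | 2.88 | 2.67 | 6.56 | 7.34 | 21.5 |
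| $\mu$ | $1.2\times10^{19}$ | 0.79 | 2.99 | 3.87 | 7.07 | 7.90 | 25.1 |

As an example, take electrons in the disk, the SD window, and $m_\chi=3\times10^{14}$ GeV. At $B=4\ \mu$G we have $E_*=1.23\times10^{13}$ GeV, $U=12.2$, $a=0.098$ and $\zeta=7.95$, so $y=5.39\times10^{12}$ GeV. At $1\ \mu$G the yield is $7.0\times10^{12}$ GeV, and the smaller value is used.
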